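# A short proof of the theorem on the commuting probability of Sylow subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detomi, Lucchini, Morigi and Shumyatsky proved the following. If, for any two distinct primes, a finite group $G$ has Sylow subgroups whose elements commute with probability at least $\epsilon$, then the second Fitting subgroup of $G$ has index bounded in terms of $\epsilon$. We give a short proof, with an explicit bound, that uses nothing deeper than Sylow's theorems. The key fact is that two subgroups of coprime orders with commuting probability at least $\epsilon$ contain subgroups of bounded index that centralize each other.

## 1. Introduction

All groups are finite, and $0<\epsilon\le 1$. For subgroups $A,B$ of a group $G$, let $\Pr(A,B)$ be the proportion of pairs $(a,b)\in A\times B$ with $ab=ba$. We write $\pi(G)$ for the set of prime divisors of $|G|$ and $O_p(G)$ for the largest normal $p$-subgroup of $G$. The Fitting subgroup is $F(G)=\prod_p O_p(G)$, and $F_2(G)$ is defined by $F_2(G)/F(G)=F(G/F(G))$.

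**Theorem 1** (Detomi, Lucchini, Morigi and Shumyatsky [1, Theorem 1.1]). *Suppose that for any distinct $p,q\in\pi(G)$ there are a Sylow $p$-subgroup $P$ and a Sylow $q$-subgroup $Q$ of $G$ with $\Pr(P,Q)\ge\epsilon$. Then $|G:F_2(G)|$ is bounded in terms of $\epsilon$ alone.*

One cannot replace $F_2(G)$ by $F(G)$ here [1, Example 4.8].

### Previous work

The proof in [1] treats three cases in turn: simple groups, direct products of simple groups, and soluble groups. It combines them using the soluble radical and the fact that the generalized Fitting subgroup contains its centralizer. It also relies on:

- a bounded generation lemma from [3];
- the standard theory of coprime action;
- a bound on the order of a commutator subgroup $[Q,H]$, derived from work of Khukhro and Shumyatsky [5].

That proof does not need the classification of finite simple groups. A later analogue for groups with coprime automorphisms [2] does use the classification. I know of no proof of Theorem 1 other than the one in [1].

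### What is new

Throughout the paper, put
$$n=2/\epsilon,\qquad m=\lfloor n^{1+8\log_2 n}\rfloor,\qquad k=m!.$$
We replace all three cases, and all the tools just listed, by one elementary statement.

**Proposition 2.** *Let $A$ and $B$ be subgroups of coprime orders in a group, with $\Pr(A,B)\ge\epsilon$. Then there are subgroups $A_0\le A$ and $B_0\le B$, each of index at most $m$, such that $[A_0,B_0]=1$.*

This is a coprime counterpart of P. M. Neumann's theorem on commuting probability [8]. That theorem has known extensions to the case where one of the two subgroups is the whole group [9] and to the case where both are normal [4, Theorem 4.3]. In Proposition 2 neither subgroup need normalize the other, so it applies directly to the Sylow subgroups of an arbitrary group. To my knowledge the proposition is new.

It gives Theorem 1 in the following explicit form.

**Theorem 3.** *Let $G$ satisfy the hypothesis of Theorem 1, and let $s=|\pi(G)|$. Then*

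1. *$|G:F(G)|$ divides $k^{s}\,k!$;*
2. *$|G:F_2(G)|$ divides $k^{k}\,k!$.*

Sections 2 and 3 contain the whole proof and use no result from the references. Some ideas are borrowed:

- The averaging over commuting pairs in Lemma 4 adapts an argument of Lampert for trilinear forms [6, §2], which he credits to an observation of Moshkovitz and Zhu.
- In Lemma 5, multiplying $a$ by elements that centralize a conjugating element is a device from B. H. Neumann's work on groups with bounded conjugacy classes [7]. The repeated halving parallels a lemma of Haramaty and Shpilka on bilinear forms, reproduced in [6].
- Passing to $G/F(G)$ to bound the number of primes is done for soluble groups in [1, Proposition 4.6].

## 2. Proof of Proposition 2

Write $x^g=g^{-1}xg$ and $x^B=\{x^b:b\in B\}$, so that $|x^B|=|B:C_B(x)|$. Let $w(A,B)$ be the largest of the numbers $|a^B|$ for $a\in A$ and $|b^A|$ for $b\in B$. Thus $w(A,B)=1$ exactly when $[A,B]=1$. We first make $w$ bounded, and then halve it until it equals $1$.

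**Lemma 4** (averaging). *If $\Pr(A,B)\ge\epsilon$, then there are subgroups $A_1\le A$ and $B_1\le B$, each of index at most $n$, with $w(A_1,B_1)\le n^2$.*

*Proof.* Let $S\subseteq A\times B$ be the set of commuting pairs. Then
$$\sum_{(a,b)\in S}\bigl(|a^B|+|b^A|\bigr)=\sum_{a\in A}|C_B(a)|\,|a^B|+\sum_{b\in B}|C_A(b)|\,|b^A|=2|A||B|\le n|S|.$$
The sets $C_A(b)\times\{b\}$ partition $S$. So for some $b\in B$, the mean of $|a^B|+|b^A|$ over $a\in C_A(b)$ is at most $n$. Put $A_1=C_A(b)$. Then $|A:A_1|=|b^A|\le n$, and the mean of $|a^B|$ over $a\in A_1$ is at most $n$.

Fix $x\in A_1$. For every $a\in A_1$ we have $x^B\subseteq a^B\,(a^{-1}x)^B$, and hence
$$\sqrt{|x^B|}\le\sqrt{|a^B|\,|(a^{-1}x)^B|}\le\frac{|a^B|+|(a^{-1}x)^B|}{2}.$$
As $a$ runs over $A_1$, so does $a^{-1}x$. Averaging over $a$ therefore gives $|x^B|\le n^2$.

By symmetry, there is a subgroup $B_1\le B$ of index at most $n$ with $|y^A|\le n^2$ for all $y\in B_1$. Hence $w(A_1,B_1)\le n^2$. ∎

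**Lemma 5** (halving). *Suppose that $A$ and $B$ have coprime orders and that $w=w(A,B)>1$. Then there are subgroups $A_1\le A$ and $B_1\le B$, each of index at most $w^2$, with $w(A_1,B_1)\le w/2$.*

*Proof.* Choose $a\in A$ and $b\in B$ with $c=a^{-1}b^{-1}ab\ne1$, and put
$$A_1=C_A(b)\cap C_A(b^a),\qquad B_1=C_B(a)\cap C_B(a^b).$$
Then $|A:A_1|\le|b^A|^2\le w^2$, and likewise $|B:B_1|\le w^2$. Since
$$c=(b^a)^{-1}b=a^{-1}a^b,$$
both $A_1$ and $B_1$ centralize $c$.

Let $x\in A_1$. The set $(ax)^B$ contains $ax$ and $(ax)^b=a^bx$. The $B_1$-orbits of these two elements are
$$a\,x^{B_1}\qquad\text{and}\qquad a^b\,x^{B_1},$$
and each has size $|x^{B_1}|$.

Suppose that the two orbits coincide. Then $ax^y=a^bx$ for some $y\in B_1$, that is, $x^y=cx$. As $c$ commutes with $x$ and with $y$, we get
$$1=(x^y)^{|A|}=c^{|A|}x^{|A|}=c^{|A|}\qquad\text{and}\qquad x=x^{y^{|B|}}=c^{|B|}x.$$
So the order of $c$ divides both $|A|$ and $|B|$, which contradicts $c\neq1$.

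The two orbits are therefore disjoint, and $2|x^{B_1}|\le|(ax)^B|\le w$. The construction is symmetric in $(A,a)$ and $(B,b)$, so also $2|y^{A_1}|\le w$ for all $y\in B_1$. ∎

*Proof of Proposition 2.* Apply Lemma 4 to obtain subgroups of index at most $n$ with $w\le n^2$. Then apply Lemma 5 repeatedly until $w=1$. This takes at most $2\log_2 n$ steps, and each step multiplies each of the two indices by at most $n^4$. The final subgroups centralize each other, and their indices are at most $n^{1+8\log_2 n}$. ∎

## 3. Proof of Theorems 1 and 3

By the action on cosets, a subgroup of index at most $r$ contains a normal subgroup of the whole group whose index divides $r!$. This has the following consequence.

> $(*)$ If $D$ is a $p$-subgroup of $G$ and $|G:N_G(D)|\le r$, then $|D:D\cap O_p(G)|$ divides $r!$.

Indeed, take $K\trianglelefteq G$ with $K\le N_G(D)$ and $|G:K|$ dividing $r!$. Then $D\cap K$ is a normal $p$-subgroup of $K$, so $D\cap K\le O_p(K)\le O_p(G)$. Moreover $|D:D\cap K|=|DK:K|$ divides $r!$.

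*Proof of Theorem 3(1).* Fix $p\in\pi(G)$ and a Sylow $p$-subgroup $P$. Let $q\in\pi(G)\setminus\{p\}$. Since Sylow $p$-subgroups are conjugate, there is a Sylow $q$-subgroup $Q$ with $\Pr(P,Q)\ge\epsilon$. By Proposition 2, some subgroup of index at most $m$ in $P$ centralizes a subgroup of index at most $m$ in $Q$. The former contains a subgroup $P_q\trianglelefteq P$ whose index in $P$ divides $m!=k$.

Put
$$D=\bigcap_{q\in\pi(G)\setminus\{p\}}P_q,$$
with $D=P$ if $G$ is a $p$-group. Then $P/D$ embeds in $\prod_q P/P_q$, so $|P:D|$ divides $k^s$.

The normalizer $N_G(D)$ contains $P$. For each $q\ne p$, it also contains a subgroup of index at most $m$ in a Sylow $q$-subgroup of $G$. Thus every prime power dividing $|G:N_G(D)|$ is at most $m$, and so $|G:N_G(D)|$ divides $m!=k$.

By $(*)$, the index $|P:O_p(G)|$ divides $|P:D|\,k!$, and hence divides $k^s\,k!$. This index is the $p$-part of $|G:F(G)|$, and $p$ was arbitrary. ∎

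*Proof of Theorem 3(2).* The group $\bar G=G/F(G)$ satisfies the same hypothesis as $G$. Indeed, the quotient map sends Sylow subgroups onto Sylow subgroups, uniformly random elements of them to uniformly random elements of the images, and commuting pairs to commuting pairs.

By (1), every prime divisor of $|\bar G|$ is at most $k$, so $|\pi(\bar G)|\le k$. Applying (1) to $\bar G$ shows that $|G:F_2(G)|=|\bar G:F(\bar G)|$ divides $k^k\,k!$. ∎

Since $k$ depends only on $\epsilon$, Theorem 1 is proved.

## 4. Complements

The companion theorem on Hall subgroups [1, Theorem 1.2] also follows at once. It is stated in [1] for soluble groups; the proof below does not use solubility.

**Corollary 6.** *Suppose that for every $p\in\pi(G)$ there are a Sylow $p$-subgroup $P$ and a Hall $p'$-subgroup $H$ of $G$ with $\Pr(P,H)\ge\epsilon$. Then $|G:F(G)|$ divides $m!\,(m^2)!$.*

*Proof.* Proposition 2 gives subgroups $P_0\le P$ and $H_0\le H$, each of index at most $m$, with $[P_0,H_0]=1$. Then $N_G(P_0)$ contains $P_0\times H_0$, which has index at most $m^2$ in $G$. By $(*)$, the index $|P:O_p(G)|$ divides $m!\,(m^2)!$. This holds for every $p$. ∎

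**Exponent.** Under the hypothesis of Theorem 1, the order of $G/F(G)$ can be arbitrarily large, but its exponent divides $k\cdot k!$. Indeed, in the proof of Theorem 3(1), the group $P/D$ has exponent dividing $k$, and $D/(D\cap O_p(G))$ has order dividing $k!$.

**Coprimality is needed in Proposition 2.** Let $A=B=E$ be extraspecial of order $2^{2r+1}$. Then $\Pr(E,E)>1/2$. However, two subgroups that centralize each other have orthogonal images in the nondegenerate symplectic space $E/Z(E)$, so the product of their indices is at least $2^{2r}$.
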